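\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\Si{\Sigma}
\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\cV{\mathcal V}
\newcommand\cF{\mathcal F}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\can{{\rm can}}
\newcommand\ns{{\rm ns}}
\newcommand{\tp}{{}^{\rm t}\hskip -1pt}
\newcommand{\Cone}[1]{{\rm Cone}\,(#1)}

\begin{document}

\title[Lines and irreducible covectors]
{Lines on non-degenerate surfaces and irreducible covectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Oka showed that the families of smooth curves through a
non-degenerate surface singularity can be counted by solving linear
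congruences attached to the dual Newton diagram. We give a short proof of
their theorem from first principles, by looking at the minimal lattice
points of a plane cone. The same lemma shortens the proof that the count
does not depend on the subdivision. We also replace their case-by-case
proof of minimality for weighted homogeneous surfaces by a uniform argument.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,O)\subset(\C^3,O)$ be a surface germ with an isolated singular
point. A {\it line} on $X$ is a smooth curve germ in $X$ through $O$.

Jiang and Siersma \cite{JS} studied lines on hypersurfaces with simple
singularities, and Jiang, Oka, Pho and Siersma \cite{JOPS} treated
Brieskorn--Pham surfaces. Gonzalez-Sprinberg and Lejeune-Jalabert
\cite{GL} showed how to detect lines on a resolution.

Let $\pi:\tilde X\to X$ be a resolution. We use the terminology of Jiang
and Oka \cite{JO}. An irreducible exceptional curve is {\it normally
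smooth} if the strict transform of some line meets it transversally. The
number $\rho(\pi)$ of such curves is the {\it line index} of $\pi$. Its
least value $\rho(X,O)$ is attained on the minimal resolution.

Suppose that $X$ is non-degenerate and that $\pi$ is the toric resolution
given by a subdivision $\Si^*$ of the dual Newton diagram. The computation
of $\rho(\Si^*):=\rho(\pi)$ in \cite{JO} has two steps. Theorem~6 there
reduces it to the canonical subdivision. The main result, Theorem~7 there,
describes the vertices of that subdivision which give normally smooth
curves as the solutions of one linear equation and two congruences.

In this paper we derive both steps from the fact that the canonical
vertices of a plane cone are its minimal non-zero lattice points
(Lemma~\ref{key}). This fact is classical, but we prove it in a few lines
from the definition, without convex hulls or continued fractions. The main
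theorem (Theorem~\ref{main}) then comes down to two observations: minimal
elements are incomparable, and a sum of two strictly positive integral
vectors has no coordinate $1$. Its proof uses only Lemma~\ref{key} and
quotes no other result. The reduction step is Theorem~\ref{indep}.
In \S\ref{appl} we reprove the remaining theorem of \cite{JO}, on weighted
homogeneous surfaces. Sources and a comparison with earlier proofs are
given in \S\ref{remarks}.

\section{Blowing-ups and the line index}

The first assertion below is the criterion of \cite{GL}.

\begin{Proposition}\label{crit}\sl
Let $E$ be an irreducible exceptional curve of a resolution $\pi$, and let
$n_\ell$ be the multiplicity of $\pi^*z_\ell$ along $E$. Then $E$ is
normally smooth if and only if $\min(n_1,n_2,n_3)=1$. In particular,
blowing up a singular point of the reduced curve $\pi^{-1}(O)$ does not
change the line index.
\end{Proposition}

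\begin{proof}
On an arc through a point of $E$ the order of $\pi^*z_\ell$ is at least
$n_\ell$. Equality holds if the arc is transversal to $E$ at a general
point. A branch in $\C^3$ is smooth exactly when it has a parametrization
with a coordinate of order one. This gives the criterion. At a singular
point of $\pi^{-1}(O)$ each $\pi^*z_\ell$ vanishes to order at least two,
so the curve created by blowing it up is not normally smooth. The other
curves keep their multiplicities.
\end{proof}

The blowing-up of a good resolution at a point of the exceptional set is
{\it line-admissible} if the point lies on two exceptional curves, or on
one which is not normally smooth. Only the first kind will occur below.

\section{Toric resolutions and their line index}

\subsection{Notation}\label{notation}
Let $X=\{f=0\}$. We assume that $f$ is {\it non-degenerate}: for each
compact face $\Delta$ of its Newton polyhedron, the face function
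$f_\Delta$ has no critical zero in $(\C^*)^3$. Let $N=\Z^3$ be the lattice
of covectors, with standard basis $E_1,E_2,E_3$. A covector is {\it
strictly positive} if all its coordinates are positive. The normal fan of
the Newton polyhedron is the {\it dual Newton diagram} $\Ga^*(f)$. The
{\it vertices} of a fan are the primitive generators of its rays.

Let $\Ga^*(f)_2^+$ be the union of the cones $\Cone{P,Q}$ dual to compact
edges. These are the two-dimensional cones of $\Ga^*(f)$ whose interior
points are strictly positive. Let $r(P,Q)$ be the number of interior
lattice points of the edge dual to $\Cone{P,Q}$.

A regular subdivision $\Si^*$ of $\Ga^*(f)$ defines a toric modification
of $\C^3$. The strict transform of $X$ gives a good resolution
$\pi:X_{\Si^*}\to X$, which has the following standard properties
\cite[Ch.~III]{Oka}.
\begin{itemize}
\item[(a)] The exceptional set $\pi^{-1}(O)$ meets only torus orbits of
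cones contained in $\Ga^*(f)_2^+$.
\item[(b)] It is the union of curves $E(T)$, one for each strictly
positive vertex $T=\tp(t_1,t_2,t_3)$ of $\Si^*$ in $\Ga^*(f)_2^+$. The
multiplicity of $\pi^*z_\ell$ along $E(T)$ is $t_\ell$.
\item[(c)] If $T$ is dual to a two-dimensional face, then $E(T)$ is
irreducible. If $T$ is interior to $\Cone{P,Q}$, then $E(T)$ consists of
$r(P,Q)+1$ disjoint rational curves.
\end{itemize}

\subsection{Canonical subdivisions and irreducible covectors}
For $A,B\in N$ let $\det(A,B)$ be the greatest common divisor of the
$2\times2$ minors of $(A,B)$. Suppose that $A,B$ are primitive and
independent, and put $e=\det(A,B)$. There is exactly one integer $a$ with
\begin{equation}\label{step}
s(A,B):=\frac{B+aA}{e}\in N,\qquad 0\le a<e .
\end{equation}
Indeed, $B=bA+eA'$ for a suitable basis $A,A'$ of the lattice points in
their plane, and the condition is $a\equiv-b \pmod e$.

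Fix independent primitive covectors $P,Q$. The {\it canonical subdivision}
of $\Cone{P,Q}$ has the vertices
\[
Q_0=Q,\qquad Q_{i+1}=s(Q_i,P),
\]
where one stops on reaching $Q_{k+1}=P$.

Let $[\ ,\ ]$ be the determinant on the rank two lattice
$N\cap(\mathbb RP+\mathbb RQ)$, oriented so that $d:=[Q,P]>0$. Its
absolute value is $\det$. For $T$ in this lattice, Cramer's rule gives
\begin{equation}\label{coord}
T=\frac{\be(T)P+\al(T)Q}{d},\qquad \al(T):=[T,P],\quad \be(T):=[Q,T].
\end{equation}
Let $\La$ be the set of non-zero lattice points of $\Cone{P,Q}$. On $\La$
the functions $\al,\be$ take non-negative integer values. Write $S\le T$
if $\al(S)\le\al(T)$ and $\be(S)\le\be(T)$, that is, if
$T-S\in\La\cup\{0\}$. An element of $\La$ is minimal for this order
exactly when it is not a sum of two elements of $\La$. We call such
elements {\it irreducible}. They are primitive, and every element of $\La$
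lies above one of them.

\begin{Lemma}\label{key}\sl
The covectors $Q_0,\dots,Q_{k+1}$ are the irreducible elements of $\La$,
listed so that $\al$ strictly decreases and $\be$ strictly increases.
\end{Lemma}

\begin{proof}
Minimal elements are incomparable, so they can be listed in this way. The
list begins with $Q$ and ends with $P$, which are minimal because they are
primitive and $\be(Q)=\al(P)=0$. Let $B$ be the successor of $A$ in the
list. We must show that $B=s(A,P)$.

Put $e=[A,B]$, which is positive by \eqref{coord}. If $e>1$, then
$C=s(A,B)\in\La$ satisfies
\[
\al(C)\le\frac{\al(B)+(e-1)\al(A)}e<\al(A),\qquad
\be(C)\le\frac{\be(B)+(e-1)\be(A)}e<\be(B).
\]
A minimal element below $C$ would then come after $A$ and before $B$.
Hence $e=1$, and Cramer's rule gives $P=\al(A)B-\al(B)A$. Since
$0\le\al(B)<\al(A)=\det(A,P)$, this says that $B=s(A,P)$.
\end{proof}

Thus the canonical subdivision is regular, and it is unchanged when $P$
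and $Q$ are exchanged. Let $\Si^*_\can$ be a regular subdivision of
$\Ga^*(f)$ which is canonical on every cone of $\Ga^*(f)_2^+$. For another
regular subdivision $\Si^*$, Jiang and Oka consider the following
condition.

\medskip\noindent
$(\sharp)$ If $\Cone{P,Q}$ is a cone of $\Ga^*(f)_2^+$ and $Q$ is not
strictly positive, then no vertex of $\Si^*$ is interior to $\Cone{Q,Q_1}$.

\begin{Theorem}[{\cite[Theorem 6]{JO}}]\label{indep}\sl
There is a canonical morphism $\phi:X_{\Si^*}\to X_{\Si^*_\can}$ over $X$.
If $\Si^*$ satisfies $(\sharp)$, then $\phi$ factors into line-admissible
blowing-ups, and $\rho(\Si^*)=\rho(\Si^*_\can)$.
\end{Theorem}

\begin{proof}
Any regular subdivision $\cF$ of $\Ga^*(f)_2^+$ defines a smooth toric
threefold. Let $X_\cF$ be the closure of $X\cap(\C^*)^3$ in it, over a
small ball about $O$. If $\cF$ is the restriction of $\Si^*$, then
$X_\cF=X_{\Si^*}$ by (a) and the properness of $\pi$. So we may discard
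all cones outside $\Ga^*(f)_2^+$.

In a regular subdivision of $\Cone{P,Q}$, a primitive covector which is
not a vertex equals $mS+nS'$, where $S,S'$ are adjacent vertices and $m,n$
are positive integers. Hence every $Q_i$, being irreducible, is a vertex
of $\Si^*$. For the same reason $A+B$ is a vertex of every non-trivial
regular subdivision of a regular cone $\Cone{A,B}$, because $A+B=mS+nS'$
forces $\{S,S'\}=\{A,B\}$. So on $\Ga^*(f)_2^+$ we pass from $\Si^*_\can$
to $\Si^*$ by repeatedly inserting the sum of two adjacent vertices $A,B$.

Such an insertion blows up the closed curve $u=v=0$ in the chart
$\C^2_{u,v}\times\C^*_w$ of $\Cone{A,B}$. In this chart the surface has an
equation $g(u,v,w)=0$, where $g(0,0,w)$ is, up to a monomial, the face
function of the edge dual to $\Cone{P,Q}$. Its roots are simple by
non-degeneracy. So the surface is transversal to the curve, and it is
blown up at the points where they meet. The composition of these
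blowing-ups is $\phi$.

Under $(\sharp)$, both $A$ and $B$ are strictly positive at each step. The
centers then lie on the two exceptional divisors $E(A)$ and $E(B)$. Thus
the blowing-ups are line-admissible, and they preserve the line index by
Proposition~\ref{crit}.
\end{proof}

\subsection{The normally smooth vertices}
Let $\rho_{PQ}$ be the number of covectors among $Q_1,\dots,Q_k$ which
have a coordinate $1$. Let $\rho_0$ be the number of compact
two-dimensional faces whose primitive covector has a coordinate $1$. If
$\Si^*$ satisfies $(\sharp)$, then Theorem~\ref{indep},
Proposition~\ref{crit}, (b) and (c) give
\begin{equation}\label{formula}
\rho(\Si^*)=\rho_0+\sum_{\Cone{P,Q}}(r(P,Q)+1)\,\rho_{PQ},
\end{equation}
where the sum is over the two-dimensional cones of $\Ga^*(f)_2^+$. The
main theorem determines $\rho_{PQ}$. In \cite{JO} the covector $P$ is
assumed strictly positive; we need this only for $P+Q$.

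\begin{Theorem}[{\cite[Theorem 7]{JO}}]\label{main}\sl
Let $P=\tp(p_1,p_2,p_3)$ and $Q=\tp(q_1,q_2,q_3)$ be independent primitive
covectors with non-negative coordinates and with $P+Q$ strictly positive.
Put $d=\det(P,Q)$, and let $Q=Q_0,Q_1,\dots,Q_{k+1}=P$ be the vertices of
the canonical subdivision.
\begin{enumerate}
\item We have $Q_i=(\be_iP+\al_iQ)/d$ with integers
\[
d=\al_0>\al_1>\dots>\al_{k+1}=0,\qquad 0=\be_0<\be_1<\dots<\be_{k+1}=d.
\]
\item For $\ell\in\{1,2,3\}$ let $\cV_\ns^{(\ell)}(P,Q)$ consist of the
covectors $(\be P+\al Q)/d$ given by the integer solutions of
\begin{equation}\label{system}
\begin{cases}
\al q_\ell+\be p_\ell=d,\qquad 0<\al,\be<d,\\
\al q_j+\be p_j\equiv0\pmod d\qquad(j\ne\ell).
\end{cases}
\end{equation}
Then $\cV_\ns^{(\ell)}(P,Q)$ is the set of those $Q_i$, $1\le i\le k$,
whose $\ell$-th coordinate is $1$.
\end{enumerate}
In particular $\rho_{PQ}=\#\bigcup_\ell\cV_\ns^{(\ell)}(P,Q)$.
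\end{Theorem}

\begin{proof}
Part (1) is Lemma~\ref{key} together with \eqref{coord}.

The system \eqref{system} describes the $T\in\La$ with $t_\ell=1$ and
$0<\al(T),\be(T)<d$. By part (1), these include every $Q_i$,
$1\le i\le k$, with $\ell$-th coordinate $1$. Conversely, suppose that
such a $T$ is a sum $A+B$ with $A,B\in\La$. Both summands have
$\al,\be<d$, so neither is a multiple of $P$ or $Q$. They are therefore
interior to the cone, hence strictly positive, and $t_\ell\ge2$. This
contradiction shows that $T$ is irreducible. By Lemma~\ref{key} it is one
of $Q_1,\dots,Q_k$.
\end{proof}

\begin{Example}
Let $f=xy+y^6+z^3$, a case of \cite[Example 28]{JO}. The only non-regular
cone of $\Ga^*(f)_2^+$ has $P=\tp(5,1,2)$, $Q=\tp(0,3,1)$, $d=5$ and
$r(P,Q)=0$. The lattice points with $0<\al,\be<5$ are given by
\[
(\al,\be)=(3,1),\ (1,2),\ (4,3),\ (2,4).
\]
The first two are minimal, and give $Q_1=\tp(1,2,1)$ and $Q_2=\tp(2,1,1)$.
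The others give $Q_1+Q_2$ and $2Q_2$, which have no coordinate $1$. So
$\rho(\Si^*_\can)=1+2=3$. The reducible covector $Q+Q_1=\tp(1,5,2)$ has
$\al=8$. It shows that neither $(\sharp)$ nor the bound $\al<d$ can be
omitted.
\end{Example}

\section{Application to weighted homogeneous surfaces}\label{appl}

We keep the assumptions of \S\ref{notation}. Let $f$ be weighted
homogeneous with positive weights, of one of the following types, with
$a,b,c>1$ and $t\ne0$:
\[
\begin{array}{llll}
{\rm II}:&x^ay+y^b+z^c,&{\rm V}:&x^ay+y^bz+z^cx,\\
{\rm III}:&x^ay+xy^b+z^c,&{\rm VII}:&x^az+y^bz+z^c+tx^{c_1}y^{c_2},\\
{\rm IV}:&x^ay+y^bz+z^c,\quad&{\rm VIII}:&x^ay+xy^b+xz^c+ty^{c_1}z^{c_2}.
\end{array}
\]
The Newton boundary is a single two-dimensional face. Let $P$ be its
covector. We use two standard facts.
\begin{itemize}
\item[(d)] The graph of $X_{\Si^*_\can}$ is a star with center $E(P)$. Its
arms are formed by the components of the $E(Q_i)$. These have
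self-intersection $-m_i$, where $Q_{i-1}+Q_{i+1}=m_iQ_i$
\cite[III (6.3)]{Oka}.
\item[(e)] A normal surface singularity resolved by a chain of smooth
rational curves with self-intersections $-b_j\le-2$ is a cyclic quotient
singularity of embedding dimension $3+\sum(b_j-2)$ \cite{Ri}. So it is of
type $A_n$ if it embeds in $\C^3$.
\end{itemize}
Minimality below is among good resolutions, which is the sense used in
\cite[Lemma 21]{JO}.

\begin{Theorem}[{\cite[Theorem 22]{JO}}]\label{minimal}\sl
For these surfaces $X_{\Si^*_\can}$ is the minimal good resolution, and
$\rho(X,O)=\rho(\Si^*_\can)$.
\end{Theorem}

\begin{proof}
Suppose that it is not minimal. Then some rational $(-1)$-curve meets the
other exceptional curves in at most two points. Since $Q_i$ is
irreducible, $m_i\ge2$, so this curve is $E(P)$. The exceptional set is
thus a chain of rational curves, and it remains one as we contract
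$(-1)$-curves. An isolated surface singularity in $\C^3$ is normal, so
$(X,O)$ is of type $A_n$ by (e). Hence the quadratic part of $f$ has rank
at least two.

Give $f$ weighted degree $1$. In type VII the weights of $x,y$ are less
than $1/2$, and in type VIII so are those of $y,z$. In both cases
$c_1+c_2>2$. So the only polynomial in the list whose quadratic part has
rank at least two is $x^ay+y^2+z^2$, of type $A_{2a-1}$. Here
$P=\tp(1,a,a)$, and the cones joining $P$ to $E_3$ and to $\tp(0,2,1)$ are
regular. The third cone $\Cone{P,E_1}$ has $r(P,E_1)=1$ and interior
vertices $\tp(1,i,i)$, $0<i<a$. This gives $2a-1$ exceptional curves, so
the resolution is minimal after all.

The minimal good resolution arises from the minimal resolution by
successively blowing up singular points of the exceptional curve.
Proposition~\ref{crit} now gives the last assertion.
\end{proof}

\section{Remarks}\label{remarks}

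\subsection{Sources}
Theorems \ref{indep}, \ref{main} and \ref{minimal} and formula
\eqref{formula} are due to Jiang and Oka. They also use, in one case of
their proof of Theorem~\ref{main}, that a sum of strictly positive
covectors has no coordinate $1$.

The statement of Lemma~\ref{key} is the classical description of the
Hilbert basis of a plane cone \cite[\S1.6]{Oda}. The proof given here
adapts Voronoi's idea of consecutive minimal vectors; see \cite{Ch} for a
recent account. That irreducible vectors occur in every regular
subdivision is found in \cite{BG}, and is applied to non-degenerate
surfaces in \cite{KPT}. Inserting $A+B$ is the usual Farey construction.
Keeping only the cones whose orbits meet the strict transform is the idea
of tropical compactification \cite{Te}, developed for germs in \cite{CPS}.
The star-shaped resolutions of \S\ref{appl} go back to \cite{OW}.

\subsection{Comparison with earlier proofs}
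The proof of Theorem~\ref{main} in \cite{JO} treats the $\al_i$ by an
inductive computation. For the $\be_i$ it quotes from
\cite[II (2.3)]{Oka} that the subdivisions built from $P$ and from $Q$
agree. It then locates a solution of \eqref{system} in a subcone and
treats the first subcone separately. One could instead quote the Hilbert
basis theorem, but its usual proof passes through a convex hull, empty
triangles and the continued fraction recurrence
(\cite[\S1.6]{Oda}, \cite[\S4]{PP}). Here the one displayed estimate in
Lemma~\ref{key} does the work of either quotation. Both monotonicity
statements and the symmetry in $P,Q$ hold by the definition of a minimal
element, and part (2) has no cases.

The proof of Theorem~\ref{indep} in \cite{JO} finds $(-1)$-curves from the
self-intersection formula, contracts them, and rebuilds a
three-dimensional regular fan after each contraction. The proof above
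needs neither intersection numbers nor extensions of fans. For
Theorem~\ref{minimal}, \cite{JO} decides when $E(P)$ is rational and
counts arms separately for each of the six types. Above, the classical
fact (e) reduces all six to a look at the quadratic part of $f$.

\end{document}
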